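\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[letterpaper,textwidth=6.45in,textheight=9in,centering]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\K}{\mathcal K}

\title[Odd coverings and Kalai's cocycle conjecture]{Odd coverings and a counterexample\protect\\ to Kalai's cocycle conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A $k$-uniform hypergraph is a cocycle if every $k+1$ vertices span an even number of edges. For even $k$ a cocycle contains no simplex $K_{k+1}^k$. Kalai conjectured that, on every number of vertices, some cocycle is a largest simplex-free hypergraph. This is true for $k=2$, and it was recently proved for $k=4$ on sufficiently many vertices. We disprove the conjecture. For every fixed $s\ge13$ and all large $k$ in an explicit arithmetic progression of even integers, the Tur\'an number on $n=k+s$ vertices exceeds the size of every cocycle by $\Omega(n^{s-13})$. For the same $k$ we determine the maximum size of a cocycle exactly when $n\le k+13$. The proof combines a small parity defect with repeated applications of the existence theorem for designs. The question for fixed $k$ and large $n$ remains open.
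\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be even, and choose some of the $k$-subsets of an $n$-set as edges. The resulting $k$-graph is a \emph{cocycle} if every $(k+1)$-set contains an even number of edges. Since $k+1$ is odd, a cocycle cannot contain the complete $k$-graph $K_{k+1}^k$ on $k+1$ vertices. Is parity always the most economical way to avoid this simplex?

Let $f(n,k)$ be the maximum number of edges in a cocycle, and let $\ex(n,K_{k+1}^k)$ be the maximum over all $k$-graphs with no simplex. Kalai~\cite[Sec.~7.1]{Kalai} conjectured that
\begin{equation}\label{eq:kalai}
 f(n,k)=\ex(n,K_{k+1}^k)\qquad\text{for every even $k$ and every $n$;}
\end{equation}
see also~\cite[Sec.~1]{Huang}. Let $\K$ be the arithmetic progression of positive integers $k$ with
\begin{equation}\label{eq:progression}
 k\equiv2\pmod{2^{11}\cdot3^5\cdot7\cdot13},\qquad k\equiv-6\pmod{5^2\cdot11}.
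\end{equation}

\begin{theorem}\label{thm:main}
Kalai's conjecture is false. More precisely, for every $s\ge13$ there is a constant $\gamma_s>0$ such that, for all sufficiently large $k\in\K$ and $n=k+s$,
\[
 \ex(n,K_{k+1}^k)-f(n,k)\ \ge\ \gamma_s\,n^{s-13}.
\]
\end{theorem}

Thus~\eqref{eq:kalai} fails for a positive proportion of all even $k$, and no polynomial in $n$ bounds the difference between its two sides. We also find the cocycle side exactly up to $n=k+13$. Define polynomials $L_j=L_j(k)$ by
\begin{equation}\label{eq:L}
\begin{gathered}
 L_1=1,\qquad jL_j=(k+j)L_{j-1}+\rho_j\quad(2\le j\le13),\\
 (\rho_2,\dots,\rho_{13})=(0,2,0,7,2,11,4,15,8,20,8,22).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:exact}
For all sufficiently large $k\in\K$ and $1\le s\le13$, we have $f(k+s,k)=\binom{k+s}s-L_s(k)$.
\end{theorem}

\subsection{Cocycles and covering designs}
For $k=2$ the cocycles are the complete bipartite graphs, and~\eqref{eq:kalai} is Mantel's theorem. The case $k=4$ appears in a paper of McKay and Radziszowski~\cite{MR}. Cocycles of density $11/16$ were constructed by de Caen, Kreher and Wiseman~\cite{CKW} and by Giraud~\cite{Giraud}. Mackey~\cite{Mackey} proved that this density is asymptotically optimal for cocycles, and Wang extended the result to all simplex-free $4$-graphs (see~\cite[Sec.~1]{Huang}). Huang~\cite{Huang} then proved~\eqref{eq:kalai} for $k=4$ and all large $n$. For general $k$ the limiting density of non-edges in an extremal simplex-free $k$-graph lies between $1/k$ and $4/(k+2)$; see Gao, Kuang, Pikhurko and Wang~\cite{GKPW}.

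We work with the complements of the non-edges. Put $s=n-k$, and call the $s$-subsets of the vertex set \emph{blocks}. A family of blocks is a \emph{covering} if each $(s-1)$-set lies in at least one of its members. It is an \emph{odd covering} if each $(s-1)$-set lies in an odd number of them. Let $C_s(k)$ and $O_s(k)$ be the minimum sizes of a covering and of an odd covering. Complementation gives
\begin{equation}\label{eq:dual}
 \ex(n,K_{k+1}^k)=\binom ns-C_s(k),\qquad f(n,k)=\binom ns-O_s(k).
\end{equation}
Allowing repeated blocks changes neither minimum, since repetitions can be deleted singly from a covering and in pairs from an odd covering.

Design theory gives some support to~\eqref{eq:kalai}. On an odd number of points, the optimal triple coverings of Fort and Hedlund~\cite{FH} cover every pair once, except possibly for one pair covered three times. They are therefore odd coverings. So is every Steiner system. By Keevash's theorem~\cite{Keevash}, a Steiner system with these parameters exists if $k$ is large in terms of $s$ and $k+1$ has no prime factor at most $s$. Hence some congruence condition is necessary in Theorem~\ref{thm:main}.

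\subsection{Outline of the proof}
Section~\ref{sec:lower} proves $O_j(k)\ge L_j$ by adding a parity condition to Sch\"onheim's recursion. The numbers $\rho_j$ are the remainders lost by rounding in that recursion. Section~\ref{sec:defect} describes a way to violate parity on $s+1$ points. Such a defect costs extra blocks when $s$ is small. The remainders gradually pay for it, and at $s=13$ it saves a block. We then have to show that a covering with these counts exists. Section~\ref{sec:decomposition} proves two decomposition lemmas for multigraphs. Section~\ref{sec:construction} uses them to choose the number of blocks through each set, beginning with the smallest sets, and finally the blocks themselves. Section~\ref{sec:six} gives a cocycle construction for $k=6$ and arbitrary $n$.

\section{The lower bound for odd coverings}\label{sec:lower}

\begin{lemma}\label{lem:arithmetic}
Let $k\in\K$ and $1\le j\le13$. Then $L_j(k)$ is an integer. If $j$ is odd, then $L_j(k)\equiv\binom{k+j}j\pmod2$.
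\end{lemma}

\begin{table}[htb]\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l*{13}{c}}
\toprule
$j$&1&2&3&4&5&6&7&8&9&10&11&12&13\\
\midrule
$L_j(2)$&1&2&4&6&$\frac{49}5$&$\frac{67}5$&$\frac{94}5$&24&31&38&$\frac{514}{11}$&$\frac{607}{11}$&$\frac{719}{11}$\\
$L_j(-6)$&1&$-2$&$\frac83$&$-\frac43$&$\frac53$&$\frac13$&$\frac{34}{21}$&$\frac{19}{21}$&$\frac{124}{63}$&$\frac{100}{63}$&$\frac{160}{63}$&$\frac{122}{63}$&$\frac{320}{117}$\\
$\binom{2+j}j$&3&&10&&21&&36&&55&&78&&105\\
\bottomrule
\end{tabular}
\medskip
\caption{The recursion~\eqref{eq:L} at the two residues defining $\K$.}\label{tab:L}
\end{table}

\begin{proof}
Both $13!\,L_j(k)$ and $13!\binom{k+j}j$ are polynomials in $k$ with integer coefficients, and $2\cdot13!=2^{11}\cdot3^5\cdot5^2\cdot7\cdot11\cdot13$. It therefore suffices to check that the denominators are prime to $2,3,7,13$ at $k=2$, that they are prime to $5,11$ at $k=-6$, and that the congruence holds at $k=2$. These facts can be read from Table~\ref{tab:L}.
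\end{proof}

\begin{proposition}\label{prop:lower}
Let $k\in\K$. Then $O_j(k)\ge L_j$ for $1\le j\le13$, and for $s\ge13$,
\[
 \binom s{13}O_s(k)\ \ge\ L_{13}\binom{k+s}{s-13}.
\]
\end{proposition}

\begin{proof}
The case $j=1$ is clear. Suppose an odd covering by $j$-sets on $k+j$ points has $z$ blocks. The blocks through a point, with that point removed, form an odd covering with the same $k$. Counting incidences as in~\cite{Schonheim} and using induction, we get
\[
 jz\ge(k+j)L_{j-1}=jL_j-\rho_j.
\]
If $j$ is even, then $\rho_j<j$ and so $z\ge L_j$. If $j$ is odd, then $\rho_j<2j$ and so $z\ge L_j-1$. In this case, counting incidences with $(j-1)$-sets gives
\[
 z\equiv jz\equiv\binom{k+j}{j-1}\equiv\binom{k+j}j\equiv L_j\pmod2,
\]
where we used $(k+1)\binom{k+j}{j-1}=j\binom{k+j}j$. Again $z\ge L_j$. For the last assertion, apply the case $j=13$ to the blocks through each $(s-13)$-set.
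\end{proof}

\section{The two-part defect}\label{sec:defect}

Until Section~\ref{sec:six} we fix $s\ge13$, and $V$ is a set of $n=k+s$ points with $k\in\K$. An \emph{$r$-function} is a map $P\colon\binom Vr\to\mathbb Z$. It is an \emph{$r$-multigraph} if it is nonnegative, and an \emph{$r$-graph} if its values are $0$ and $1$. We write $J$ for the function with constant value one. For $|T|\le r$ the degree of $T$ is $d_P(T)=\sum_{e\supseteq T}P(e)$. Let $\partial_iP$ be the restriction of $d_P$ to $i$-sets, and abbreviate $\partial_{r-1}P$ to $\partial P$. Then
\begin{equation}\label{eq:chain}
 \partial_h\partial_iP=\binom{r-h}{i-h}\partial_hP\qquad(h\le i\le r).
\end{equation}
The \emph{level} of a set $T$ is $s-|T|$. By Proposition~\ref{prop:lower}, a set of level $j$ with $1\le j\le13$ lies in at least $L_j$ blocks of an odd covering.

A \emph{defect} is an $(s+1)$-set $\Omega$ with a partition $\Omega=A\sqcup B$. In our covering the sets $\Omega\setminus\{x,y\}$ with $x\in A$ and $y\in B$ will be covered an even number of times. A set $T\subseteq\Omega$ of level $j$ has \emph{type} $(a,b)=(|A\setminus T|,|B\setminus T|)$, where $a+b=j+1$. We aim to put it in $L_j+w_j(a,b)$ blocks. The function $w_j$ is symmetric in $a$ and $b$. It equals $\min(a,b)$ when this minimum is at most two, and its other values are in Table~\ref{tab:defect}. For $2\le j\le13$ put
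\[
 \kappa_j(a,b)=a\,w_{j-1}(a-1,b)+b\,w_{j-1}(a,b-1)-j\,w_j(a,b),
\]
omitting a term whose coefficient is zero. When $\min(a,b)\le2$ this vanishes, with the one exception $\kappa_3(2,2)=-2$. Its remaining values are also in the table.

\begin{table}[htb]\centering
\begin{tabular}{r@{\qquad}rrrrr@{\qquad}rrrrr@{\qquad}r}
\toprule
&\multicolumn{5}{c}{$w_j(a,b)$}&\multicolumn{5}{c}{$\kappa_j(a,b)$}&\\
$j$&$a=3$&4&5&6&7&$a=3$&4&5&6&7&$\rho_j$\\
\midrule
5 &1& &    & &    &7   &    &  &  &  &7\\
6 &2& &    & &    &$-2$&    &  &  &  &2\\
7 &1&2&    & &    &9   &2   &  &  &  &11\\
8 &1&2&    & &    &4   &$-2$&  &  &  &4\\
9 &1&2&1   & &    &4   &$-2$&11&  &  &15\\
10&1&1&1   & &    &4   &8   &6 &  &  &8\\
11&1&0&1   &0&    &4   &12  &1 &12&  &20\\
12&1&0&0   &0&    &4   &4   &8 &6 &  &8\\
13&1&0&$-1$&0&$-1$&4   &4   &13&0 &13&22\\
\bottomrule
\end{tabular}
\medskip
\caption{The cost $w_j$ of a defect and the part $\kappa_j$ of the remainder that it uses, for $3\le a\le b=j+1-a$.}\label{tab:defect}
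\end{table}

We need three properties of these numbers. First, $\kappa_j\le\rho_j$ for every type. Second, $w_j(a,b)\equiv a\pmod2$ when $j$ is odd. Third, the cost at level $13$ is negative on average:
\begin{equation}\label{eq:average}
 \sum_{a=0}^{14}\binom{14}aw_{13}(a,14-a)=2(14+182+364-2002)-3432<0.
\end{equation}

Let $\Gamma$ be a family of defects in which no $(s-13)$-set lies in two members. For $s=13$ this means $|\Gamma|\le1$. A set $T$ of level $j\le13$ then lies in at most one defect. Define $w_j(T)$ and $\kappa_j(T)$ by its type in that defect, and let them be zero if there is none. For $1\le j\le13$ put
\[
 \ell_j(T)=L_j+w_j(T)\qquad(T\text{ of level }j).
\]
A set of level $j$ lies in $k+j$ sets of level $j-1$. Hence~\eqref{eq:L} gives
\begin{equation}\label{eq:budget}
 j\ell_j-\partial\ell_{j-1}=\rho_jJ-\kappa_j\ge0\qquad(2\le j\le13).
\end{equation}
In particular $\partial\ell_1=2\ell_2$ and $\partial\ell_3=4\ell_4$.

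To keep track of parities, take every block once, and for each defect add the blocks $\Omega\setminus\{x\}$ with $x\in A$. Let $\beta^0(T)$ be the number of these blocks containing $T$. For $T$ of level $j$ this is $\binom{k+j}j+\sum_{\Omega\supseteq T}|A\setminus T|$. By Lemma~\ref{lem:arithmetic} and the second property above,
\begin{equation}\label{eq:parity}
 \ell_j(T)\equiv\beta^0(T)\pmod2\qquad(j\le13\text{ odd}).
\end{equation}

\section{The decomposition lemmas}\label{sec:decomposition}

For $q>r$, call an $r$-function $P$ \emph{$q$-divisible} if $\binom{q-|T|}{r-|T|}$ divides $d_P(T)$ whenever $|T|\le r$. By~\eqref{eq:chain}, $\partial_rQ$ is $q$-divisible for every $q$-function $Q$. We use two converses.

\begin{theorem}[Graver and Jurkat~\cite{GJ}; Wilson~\cite{Wilson}]\label{thm:integral}
If $n\ge q+r$, then every $q$-divisible $r$-function on $n$ points equals $\partial_rQ$ for some $q$-function $Q$.
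\end{theorem}

\begin{theorem}[{Keevash~\cite{Keevash}; Glock, K\"uhn, Lo and Osthus~\cite[Theorem~1.4]{GKLO}}]\label{thm:designs}
For $q>r\ge1$ there is $\varepsilon>0$ such that the following holds for large $n$. If $G$ is a $q$-divisible $r$-graph on $n$ points in which every $(r-1)$-set has degree at least $(1-\varepsilon)n$, then $G=\partial_rQ$ for some $q$-graph $Q$.
\end{theorem}

Asymptotic notation refers to $n\to\infty$ along any sequence, with $s$ fixed, and the lemmas below are asserted for large $n$. For $r\ge1$, an $r$-function $P$ is \emph{sparse} if $d_{|P|}(T)=o(n)$ uniformly over $(r-1)$-sets $T$. A $0$-function is sparse if its one value is $o(n)$. In either case all values of a sparse function are $o(n)$. We use the following observation repeatedly.
\begin{equation}\label{eq:sparse}
 \begin{minipage}{.85\linewidth}
 If $Q$ is a $q$-multigraph and all values of $\partial_rQ$ are $o(n)$, then $\partial_iQ$ is sparse for $r<i\le q$.
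 \end{minipage}
\end{equation}
Indeed, every $(i-1)$-set contains an $r$-set and so has degree $o(n)$ in $Q$.

Put $M=s!$. For $r$-functions write $P\approx P'$ if $d_P(T)\equiv d_{P'}(T)\pmod M$ whenever $|T|<r$. This relation preserves $q$-divisibility for $q\le s$. Write $K(W)$ for the complete $r$-graph on $W$, with $r$ understood. If $|W|\equiv r-1\pmod{M\,r!}$, then $K(W)\approx0$, since for $i<r$ the numerator of $\binom{|W|-i}{r-i}$ has the factor $|W|-r+1$.

\subsection{Decompositions into cliques}
The next two lemmas use standard devices from~\cite{GJ,Keevash}, namely random greedy extension and signed octahedra.

\begin{lemma}\label{lem:extend}
Fix $m>r\ge1$. Let $P$ be a sparse $r$-multigraph and $N$ a sparse $r$-graph. The edges $e$ of $P$, counted with multiplicity, can be extended to $m$-sets $W_e$ so that the $r$-graphs $K(W_e)-e$ are pairwise disjoint, avoid $N$ and the support of $P$, and have sparse union.
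\end{lemma}

\begin{proof}
Choose $\delta\to0$ with $\delta\ge n^{-1/2}$ such that $(r-1)$-sets have degree at most $\delta n$ in $P+N$. Treat the edges in turn, and let $U$ be the union built so far. Stop if some $(r-1)$-set has degree above $\sqrt\delta\,n$ in $U$. Otherwise, a uniform $m$-set containing $e$ contains another edge of $P+N+U$ with probability $O(\sqrt\delta)$, because each of its other $r$-subsets includes a random point. Choose $W_e$ uniformly from the remaining $m$-sets.

Fix an $(r-1)$-set $T$. Given the earlier choices, the probability that $T\subseteq W_e$ is $O(n^{-|T\setminus e|})$. There are $O(\delta n^{i+1})$ edges $e$ with $|T\setminus e|=i$. Thus the number of sets $W_e$ containing $T$ is stochastically dominated by a sum of independent indicators with mean $O(\delta n)$. Each of these sets adds at most $m$ to $d_U(T)$. By Chernoff's inequality and a union bound, with high probability all these degrees are $O(\delta n)$. In that event the process does not stop early.
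\end{proof}

\begin{lemma}\label{lem:residue}
Fix $r\ge1$. For every $r$-function $P$ and every sparse $r$-graph $N$ there is a sparse $r$-graph $S\approx P$ which avoids $N$ and has $O(n^r/\log n)$ edges.
\end{lemma}

\begin{proof}
Given disjoint pairs $\{x_i,y_i\}$ for $1\le i\le r$, give each transversal $r$-set the value $1$ or $-1$ according to the parity of the number of $y_i$ in it. This \emph{octahedron} has degree zero on all sets of size less than $r$. Let $R$ be a random $r$-graph with edge probability $1/\log n$. Each $r$-set $e$ lies in $\lfloor n/r\rfloor-1$ octahedra that are otherwise edge-disjoint. With high probability $R$ is sparse, has $O(n^r/\log n)$ edges, and for each $e$ contains all the other edges of one of these octahedra.

Subtract multiples of these octahedra from $-P$ to move its support into $R$, and reduce the values modulo $M$. We obtain a sparse multigraph $P'\approx-P$ with $O(n^r/\log n)$ edges. Apply Lemma~\ref{lem:extend} to $P'$ with $m=r-1+M\,r!$. Since $K(W_e)-e\approx-e$, the union $S$ of these graphs satisfies $S\approx-P'\approx P$.
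\end{proof}

\begin{lemma}\label{lem:cliques}
Fix integers $0\le r<q\le s$ and $\lambda\ge1$. If $G$ is a $q$-divisible $r$-multigraph and $G-\lambda J$ is sparse, then $G=\partial_rQ$ for a sparse $q$-multigraph $Q$.
\end{lemma}

\begin{proof}
Sparsity of $Q$ will follow from~\eqref{eq:sparse}. The case $r=0$ is trivial. For $r\ge1$ let $N$ be the support of $G-\lambda J$, and take a sparse $r$-graph $S\approx J-N$ avoiding $N$. Then $H=J-N-S$ is $q$-divisible, so it decomposes into $q$-cliques by Theorem~\ref{thm:designs}. We have $G=\lambda H+P$, where $P$ is a sparse multigraph supported on $N+S$. Apply Lemma~\ref{lem:extend} to $P$ with $m=q$, avoiding $N+S$, and let $U\le H$ be the resulting union. Then
\[
 G=(\lambda-1)H+\sum_eK(W_e)+(H-U).
\]
The $r$-graph $H-U$ is $q$-divisible because all the other terms are. Its complement is sparse, so Theorem~\ref{thm:designs} decomposes it as well.
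\end{proof}

\subsection{Eulerian decompositions}
Call a function $F$ \emph{Eulerian} if all values of $\partial F$ are even. Since $\rho_4=0$, Lemma~\ref{lem:cliques} will not be available at level four. The following lemma takes its place.

\begin{lemma}\label{lem:euler}
Let $u=s-5$. Let $G$ be a $u$-multigraph which never takes the value $1$ and for which $G-7J$ is sparse. If $G=\partial_uF^*$ for an Eulerian $(u+2)$-function $F^*$, then $G=\partial_uF$ for a sparse Eulerian $(u+2)$-multigraph $F$.
\end{lemma}

\begin{proof}
The link of almost every $u$-set in $F$ will consist of a triangle and two double edges. A few longer cycles are needed to correct divisibility, and we construct these first.

A \emph{strip} of length $t\in\{2,3,5\}$ is given by a $u$-set $e$ and distinct points $z_1,\dots,z_{t+2}$ outside it. Its \emph{cells} are the $t$ sets $e\cup\{z_i,z_{i+1},z_{i+2}\}$. Its \emph{joints} $X_1,\dots,X_{t-1}$ are the intersections of consecutive cells. The cells containing a given $u$-set are consecutive. If there are $d\ge1$ of them, then the set lies in $d-1$ joints. Moreover $d\le3$ unless the set is $e$, so $d\in\{1,2,3,5\}$.

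A \emph{packing} is a finite family of strips in which no $u$-set lies in cells of two different strips. Its \emph{surplus} is the $u$-function $\lfloor d/2\rfloor$, where $d$ counts the cells containing a set. For a single strip of length $2$, $3$ or $5$ the surplus is, respectively,
\begin{equation}\label{eq:surplus}
 K(X_1),\qquad \sum_{i=1}^2K(X_i)-K(e\cup\{z_3\}),\qquad
 \sum_{i=1}^4K(X_i)-\sum_{i=3}^5K(e\cup\{z_i\})+K(e).
\end{equation}
In each case the last term is $\pm K(R)$, where $R$ is the intersection of all the cells.

For the moment allow an unlimited supply of points. Call a finitely supported $u$-function $\alpha$ \emph{realizable} if, for every finite set $W$, some packing has surplus $\approx\alpha$ and has no $u$-subset of $W$ in any cell. Sums of realizable functions are realizable, as we may enlarge $W$ after choosing each packing. So are their negatives, since $-\alpha\approx(M-1)\alpha$.

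We show that $K(R)$ is realizable for $|R|=u+2$, $u+1$ and $u$, in this order. We may assume $R\subseteq W$. Take a large set $W'$ with $W'\cap W=R$ and $K(W')\approx0$. Decompose $K(W')$ into cliques of size $|R|$, relabelled so that one of them is $K(R)$. This uses Theorem~\ref{thm:designs} if $|R|>u$ and is trivial otherwise. On each other clique $K(R')$ build a strip whose cells have intersection $R'$, using new points for each strip. These strips form a packing with no $u$-subset of $W$ in a cell. By~\eqref{eq:surplus} its surplus is $\approx\pm K(R)+\alpha$, where $\alpha$ is realizable by the earlier cases. Adding a packing that realizes $-\alpha$ proves the claim. In particular there is a fixed packing $\Pi$ whose surplus is $\approx K(e)$ for a $u$-set $e$ lying in none of its cells.

Now return to $V$. Fix a point $v$. Define a $(u+3)$-function by $D^*(X\cup\{v\})=F^*(X)$ for $v\notin X$, with value zero on sets avoiding $v$. Since $F^*$ is Eulerian, $F^*=\partial D^*+2E^*$ for some $(u+2)$-function $E^*$. Hence
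\[
 G=3\partial_uD^*+2\partial_uE^*.
\]
Let $I$ be the $u$-graph on which $G$ is odd. Then $P=(\partial_uD^*-I)/2$ has integer values. By Lemma~\ref{lem:residue} there is a sparse $u$-graph $S\approx P$. Use Lemma~\ref{lem:extend} to place a copy of $\Pi$ at each edge of $S$, avoiding the support of $G-7J$. Together these copies form a packing with surplus $\sigma\approx P$. The $u$-sets in its cells form a sparse graph, and $G=7$ on all of them.

Let $D_0$ and $E_0$ be the sums of its cells and of its joints, and put $d=\partial_uD_0$. Then $F_0=\partial D_0-2E_0$ is nonnegative and Eulerian, and $\partial_uF_0=d+2$ wherever $d>0$. Put
\begin{align*}
 G_1&=I-(d-2\sigma)=\partial_u(D^*-D_0)+2(\sigma-P),\\
 G_2&=\tfrac12(G-\partial_uF_0-3G_1)=\partial_u(E^*+E_0)-3(\sigma-P).
\end{align*}
The expressions on the right show that $G_1$ is $(u+3)$-divisible and $G_2$ is $(u+2)$-divisible. Where $d=0$ we have $G_1=I$ and $G_2=(G-3I)/2\ge0$. Where $d=1,2,3,5$, the pair $(G_1,G_2)$ equals $(0,2)$, $(1,0)$, $(0,1)$, $(0,0)$, respectively. Thus both functions are nonnegative, and $G_1-J$ and $G_2-2J$ are sparse. Lemma~\ref{lem:cliques} gives a $(u+3)$-multigraph $D$ and a $(u+2)$-multigraph $E$ with $G_1=\partial_uD$ and $G_2=\partial_uE$. Take $F=F_0+\partial D+2E$. It is Eulerian, satisfies $\partial_uF=G$, and is sparse by~\eqref{eq:sparse}.
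\end{proof}

\section{The construction of the covering}\label{sec:construction}

Let $\Gamma$ be a family of defects as in Section~\ref{sec:defect}. Assume in addition that the $(s-13)$-sets inside defects form a sparse graph. By~\eqref{eq:sparse}, all the functions $w_j$ and $\kappa_j$ on $V$ are then sparse.

\subsection{Passing to a lower level}
Let $\beta_j$ be an integer function on the sets of level $j$, which we regard as a proposed count of the blocks through each set. For a set $T$ of level $m\ge j$, the implied count is
\[
 \beta(T)=d_{\beta_j}(T)\Big/\binom mj.
\]
Call $\beta_j$ \emph{admissible at level $m$} if these counts are integers and, when $m$ is odd, satisfy $\beta(T)\equiv\beta^0(T)\pmod2$. Call it \emph{admissible} if this holds at every level $m\ge j$. Put $\epsilon_i=2$ for odd $i$ and $\epsilon_i=1$ for even $i$.

\begin{lemma}\label{lem:descent}
Let $1\le i<j\le13$ and let $\beta_j$ be admissible. Then
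\[
 H=\frac1{\epsilon_i}\left(\binom ji\beta_j-\partial_{s-j}\ell_i\right)
\]
has integer values and is $(s-i)$-divisible. If $x$ is an $(s-i)$-function with $\partial_{s-j}x=H$, then $\beta_i=\ell_i+\epsilon_ix$ is admissible at level $i$ and has the same implied counts as $\beta_j$ at all levels $m\ge j$.
\end{lemma}

\begin{proof}
For $T$ of level $m\ge j$, equation~\eqref{eq:chain} and the identity $\binom ji\binom mj=\binom{m-i}{j-i}\binom mi$ give
\[
 \epsilon_i\,d_H(T)=\binom{m-i}{j-i}\left(\binom mi\beta(T)-d_{\ell_i}(T)\right).
\]
The first factor on the right is the required divisor. For odd $i$ we must show that the second factor is even. By~\eqref{eq:parity} it is congruent to $\binom mi(\beta(T)-\beta^0(T))$ modulo two. The difference is even if $m$ is odd, and the binomial coefficient is even if $m$ is even. The case $m=j$ shows that $H$ has integer values. The assertions about $\beta_i$ follow from~\eqref{eq:parity} and from $\partial_{s-j}\beta_i=\binom ji\beta_j$.
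\end{proof}

\begin{proposition}\label{prop:covering}
For large $n$ there is a covering with $z$ blocks, counted with multiplicity, where
\begin{equation}\label{eq:count}
 \binom s{13}z=L_{13}\binom n{s-13}+\sum_{|T|=s-13}w_{13}(T)+\eta.
\end{equation}
Here $\eta=0$ if $s=13$, and $\eta=O(n^{s-13}/\log n)$ otherwise. If $\Gamma$ is empty, the covering is odd.
\end{proposition}

\begin{proof}
\emph{Level thirteen.} If $s=13$ put $S=0$. Otherwise use Lemma~\ref{lem:residue} to choose a sparse $(s-13)$-graph $S\approx(\beta^0-\ell_{13})/2$ with $O(n^{s-13}/\log n)$ edges. Put $\beta_{13}=\ell_{13}+2S$. It is admissible at level $13$ by~\eqref{eq:parity}. For $T$ of level $m>13$ we have $d_{\beta_{13}}(T)\equiv\binom m{13}\beta^0(T)\pmod{2M}$, so it is admissible there too. The implied count $z=\beta(\varnothing)$ satisfies~\eqref{eq:count} with $\eta=2|S|$. Every later step preserves this count.

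\emph{From level thirteen to level five.} Let $6\le j\le13$, and suppose that $\beta_j=\ell_j+y_j$ is admissible with $y_j$ nonnegative and sparse. Take $i=j-1$ in Lemma~\ref{lem:descent}. By~\eqref{eq:budget},
\[
 \epsilon_{j-1}H=\rho_jJ-\kappa_j+jy_j\ge0.
\]
The number $\lambda=\rho_j/\epsilon_{j-1}$ is a positive integer, and $H-\lambda J$ is sparse. Lemma~\ref{lem:cliques} gives a sparse multigraph $x$ with $\partial x=H$. Put $y_{j-1}=\epsilon_{j-1}x$. Then $\beta_{j-1}=\ell_{j-1}+y_{j-1}$ is admissible. We arrive at an admissible function $\beta_5=\ell_5+y_5$ in which $y_5$ is nonnegative and sparse and has even values.

\emph{From level five to level three.} Since $\partial\ell_3=4\ell_4$, we have $\partial_{s-5}\ell_3=2\partial\ell_4$. The function of Lemma~\ref{lem:descent} for $(i,j)=(3,5)$ is therefore
\[
 G=5\beta_5-\partial\ell_4=7J-\kappa_5+5y_5.
\]
As $\kappa_5$ takes only the values $0$ and $7$, the function $G$ is nonnegative and never equals one. Also $G-7J$ is sparse.

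To apply Lemma~\ref{lem:euler} we need a signed Eulerian solution. Use Lemma~\ref{lem:descent} for $(i,j)=(4,5)$ and then for $(3,4)$, each time obtaining $x$ from Theorem~\ref{thm:integral}. This gives integer functions $\beta_4^*$ and $\beta_3^*=\ell_3+2F^*$ with $\partial\beta_4^*=5\beta_5$ and $\partial\beta_3^*=4\beta_4^*$. It follows that $\partial F^*=2(\beta_4^*-\ell_4)$ and $\partial_{s-5}F^*=G$.

Lemma~\ref{lem:euler} now gives a sparse Eulerian multigraph $F$ with $\partial_{s-5}F=G$. Put $\beta_3=\ell_3+2F$. The values of $\partial\beta_3=4\ell_4+2\partial F$ are divisible by four, so $\beta_3$ is admissible at level four. Lemma~\ref{lem:descent} shows that it is admissible at every other level.

\emph{From level three to the blocks.} Since $\partial\ell_1=2\ell_2$, the function of Lemma~\ref{lem:descent} for $(i,j)=(1,3)$ is
\[
 H=\tfrac12(3\beta_3-\partial\ell_2)=J-\tfrac12\kappa_3+3F\ge0.
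\]
By Lemma~\ref{lem:cliques} it equals $\partial_{s-3}Y$ for a sparse $(s-1)$-multigraph $Y$. Put $\beta_1=\ell_1+2Y$. The values of $\partial\beta_1=2\ell_2+2\partial Y$ are even, so $\beta_1$ is admissible, and in particular $s$-divisible. The function $\beta_1-J=w_1+2Y$ is nonnegative and sparse. A last application of Lemma~\ref{lem:cliques} gives an $s$-multigraph $Q$ with $\partial Q=\beta_1\ge J$. Thus $Q$ is a covering with $z$ blocks. If $\Gamma$ is empty, then $\partial Q=J+2Y$ and $Q$ is an odd covering.
\end{proof}

\subsection{Choosing the defects}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Proposition~\ref{prop:covering} with $s=13$ and $\Gamma=\varnothing$ gives $O_{13}(k)\le L_{13}$. In an odd covering with at most $L_j$ blocks of size $j$, some point lies in at most $jL_j/(k+j)=L_{j-1}+\rho_j/(k+j)$ blocks. For large $k$ this gives $O_{j-1}(k)\le L_{j-1}$. Hence $O_j(k)\le L_j$ for all $j\le13$. Proposition~\ref{prop:lower} and~\eqref{eq:dual} finish the proof.
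\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Split an $(s+1)$-set $\Omega$ into two parts uniformly at random. By~\eqref{eq:average}, each of its $(s-13)$-subsets $T$ has $\mathbb E\,w_{13}(T)<0$. Some partition therefore has $\sum_{T\subseteq\Omega}w_{13}(T)\le-1$. Use such a partition for every defect. Propositions~\ref{prop:lower} and~\ref{prop:covering} give
\begin{equation}\label{eq:gap}
 \binom s{13}\bigl(O_s(k)-C_s(k)\bigr)\ \ge\ |\Gamma|-\eta.
\end{equation}
For $s=13$ take a single defect. Then $O_{13}(k)-C_{13}(k)\ge1$, which proves the theorem in this case by~\eqref{eq:dual}.

Now let $r=s-13\ge1$. If the theorem fails for $s$, then $O_s(k)-C_s(k)=\delta n^r$ with $\delta\to0$ along an infinite subset of $\K$. Put $\theta=\sqrt\delta+(\log n)^{-1/2}$. With high probability a random $r$-graph with edge probability $\theta$ is sparse and has $\Omega(\theta n^r)$ edges. Extend its edges to $(s+1)$-sets by Lemma~\ref{lem:extend}, and let $\Gamma$ consist of these sets. No $r$-set lies in two of them, and their $r$-subsets form a sparse graph. The right side of~\eqref{eq:gap} is then $\Omega(\theta n^r)$, while the left side is $o(\theta n^r)$. This is a contradiction.
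\end{proof}

\section{A cocycle for uniformity six}\label{sec:six}

For fixed $k$ and large $n$, the first unsettled case of~\eqref{eq:kalai} is $k=6$. The construction of~\cite{CKW} gives cocycles of limiting density $3/4-2^{-k}$; see also~\cite[Sec.~5]{LNPR}. This is optimal for $k=2$ and $k=4$. For $k=6$ it gives $47/64=0.734\ldots$, which the Witt design improves to $0.768\ldots$.

\begin{proposition}\label{prop:witt}
For every $n\ge7$ we have $f(n,6)\ge\frac{787}{1024}\binom n6$.
\end{proposition}

\begin{proof}
For $j=0,2,4,6$ we choose a $j$-graph $\mathcal T_j$ on $24$ colours with an odd number of edges in every $(j+1)$-set. Let $\mathcal T_0=\{\varnothing\}$, and let $\mathcal T_2$ consist of two disjoint cliques of order $12$. Let $\mathcal T_4$ be the family of even quartets in the two-part construction with a Hadamard matrix of order $12$. Its density is $45/161$ by~\cite[Proposition~2.1]{Mackey}. Let $\mathcal T_6$ consist of the six-subsets of the $759$ blocks of the Steiner system $S(5,8,24)$. A seven-set with two edges of $\mathcal T_6$ lies in a block and so has seven edges. Every seven-set has at least one, since $759(8+28\cdot16)=\binom{24}7$.

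Colour $n$ vertices independently and uniformly. For a vertex set $X$, let $c(X)$ be the set of colours that occur on it an odd number of times. Mark a six-set $e$ if $c(e)\in\mathcal T_{|c(e)|}$. In a seven-set $X$, deleting any vertex of a given colour has the same effect on $c(X)$. Modulo two, the number of marked subsets of $X$ is therefore the number of edges of $\mathcal T_{|c(X)|-1}$ in $c(X)$, which is odd. Thus the unmarked six-sets form a cocycle. Counting colour patterns gives
\[
\begin{array}{c|rrrr}
 j&0&2&4&6\\\hline
 24^5\Pr[\,|c(e)|=j\,]&7936&516488&3400320&4037880\\
 \text{density of }\mathcal T_j&1&11/23&45/161&3/19
\end{array}
\]
Hence a six-set is marked with probability $1842912/24^5=237/1024$.
\end{proof}

\section{Verification and further questions}\label{sec:questions}

The numerical input to Theorems~\ref{thm:main} and~\ref{thm:exact} consists of Tables~\ref{tab:L} and~\ref{tab:defect} and the sum~\eqref{eq:average}. Each entry can be checked by hand from the displayed recursions. The only results on designs used without proof in these theorems are Theorems~\ref{thm:integral} and~\ref{thm:designs}.

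Our counterexamples have $k$ large in terms of $n-k$. They do not decide whether~\eqref{eq:kalai} holds for each fixed even $k$ once $n$ is large, or whether its two sides have the same limiting density. A single odd covering on $k+13$ points certifies nothing about those limits, and a lower bound for odd coverings that remains sharp as $n$ grows would be needed. Is there a simplex-free $6$-graph construction of limiting density above $787/1024$, and can a cocycle match it? We also do not know the least $k$, or the least value of $n-k$, at which~\eqref{eq:kalai} fails.

\begin{thebibliography}{99}

\bibitem{CKW} D.~de Caen, D.~L. Kreher and J.~Wiseman, \emph{On constructive upper bounds for the Tur\'an numbers $T(n,2r+1,2r)$}, Congr. Numer. \textbf{65} (1988), 277--280.

\bibitem{FH} M.~K. Fort, Jr. and G.~A. Hedlund, \emph{Minimal coverings of pairs by triples}, Pacific J. Math. \textbf{8} (1958), 709--719.

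\bibitem{GKPW} J.~Gao, P.~Kuang, O.~Pikhurko and Y.~Wang, \emph{An improved bound on the minimum size of Tur\'an $(r+1,r)$-systems}, arXiv:2608.23967.

\bibitem{Giraud} G.~R. Giraud, \emph{Remarques sur deux probl\`emes extr\'emaux}, Discrete Math. \textbf{84} (1990), 319--321.

\bibitem{GKLO} S.~Glock, D.~K\"uhn, A.~Lo and D.~Osthus, \emph{The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$}, Mem. Amer. Math. Soc. \textbf{284} (2023), no.~1406; arXiv:1611.06827.

\bibitem{GJ} J.~E. Graver and W.~B. Jurkat, \emph{The module structure of integral designs}, J. Combin. Theory Ser. A \textbf{15} (1973), 75--90.

\bibitem{Huang} Y.~Huang, \emph{The Tur\'an number of the $4$-uniform simplex and maximum simplicial cocycles}, arXiv:2612.47403.

\bibitem{Kalai} G.~Kalai, \emph{Some old and new problems in combinatorial geometry I: around Borsuk's problem}, in Surveys in Combinatorics 2015, Cambridge Univ. Press, 2015; arXiv:1505.04952.

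\bibitem{Keevash} P.~Keevash, \emph{The existence of designs}, arXiv:1401.3665.

\bibitem{LNPR} N.~Linial, I.~Newman, Y.~Peled and Y.~Rabinovich, \emph{Extremal problems on shadows and hypercuts in simplicial complexes}, arXiv:1408.0602.

\bibitem{Mackey} J.~Mackey, \emph{Even quartets and the maximum density of a simplicial $3$-cocycle}, arXiv:2611.32833.

\bibitem{MR} B.~D. McKay and S.~P. Radziszowski, \emph{The first classical Ramsey number for hypergraphs is computed}, Proc. Second ACM--SIAM Symposium on Discrete Algorithms, 1991, 304--308.

\bibitem{Schonheim} J.~Sch\"onheim, \emph{On coverings}, Pacific J. Math. \textbf{14} (1964), 1405--1411.

\bibitem{Wilson} R.~M. Wilson, \emph{The necessary conditions for $t$-designs are sufficient for something}, Utilitas Math. \textbf{4} (1973), 207--215.

\end{thebibliography}
\end{document}
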